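\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\rnp}{{\mathbb R}^n_+}
\newcommand{\comega}{\overline\Omega}
\newcommand{\ang}[1]{\langle {#1}\rangle}
\newcommand{\ol}{\overline}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[A short proof of the exact Green's formula]
{A short proof of the exact Green's formula for the fractional Laplacian
and perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $P=(-\Delta+\pmb c\cdot\nabla+c_0)^a$, $a>0$, on a smooth bounded set
$\Omega\subset\rn$, Grubb has found an exact Green's formula in terms of the
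boundary value and the normal derivative of $u/d^{a-1}$, where $d$ is the
distance to $\partial\Omega$. We give a short direct proof. The two integrals
over $\Omega$ are the right and left limits at $0$ of one function of a real
variable, and the jump is read off from its Fourier transform.

The argument needs no local coordinates and no previously known Green's formula
for $P$. It applies to every classical pseudodifferential operator of order $2a$
with even symbol, and shows that the boundary operator $B$ in Grubb's general
formula is always a differential operator, which is found explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The fractional Laplacian $(-\Delta)^a=\F^{-1}|\xi|^{2a}\F$, $a>0$, is the basic
example of a classical pseudodifferential operator ($\psi$do) $P$ of order $2a$
with even symbol. On a smooth open set $\Omega\subset\rn$, such operators act
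naturally on functions that vanish outside $\comega$ and behave like $d^{a-1}$
at the boundary, $d(x)=\operatorname{dist}(x,\partial\Omega)$. These functions
have the Dirichlet and Neumann traces
\begin{equation}\label{traces}
\gamma_0^{a-1}u=\Gamma(a)\,(u/d^{a-1})|_{\partial\Omega},\qquad
\gamma_1^{a-1}u=\Gamma(a+1)\,\partial_\nu(u/d^{a-1})|_{\partial\Omega},
\end{equation}
where $\nu$ is the interior unit normal.

Integration by parts with such weighted traces goes back to Ros-Oton and Serra
\cite{RS14} and Abatangelo \cite{A15}, and for $x$-dependent operators to Grubb
\cite{G16}. The full formula
\begin{multline}\label{green}
\int_\Omega(Pu\,\bar v-u\,\ol{P^*v})\,dx\\
=(s_0\gamma_1^{a-1}u+B\gamma_0^{a-1}u,\gamma_0^{a-1}v)_{\partial\Omega}
-(s_0\gamma_0^{a-1}u,\gamma_1^{a-1}v)_{\partial\Omega},
\end{multline}
with a function $s_0$ and a first-order $\psi$do $B$ on $\partial\Omega$, is due
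to Grubb \cite{G18}. The main theorem of her paper \cite{G20} (Th.~5.1 there)
states that
\begin{equation}\label{exact}
s_0=1,\quad B=-a\,\pmb c\cdot\nu,\qquad\text{when }
P=(-\Delta+\pmb c\cdot\nabla+c_0)^a.
\end{equation}
Related later formulas are found in \cite{G21} for nonsymmetric operators on a
halfspace, and in Barrios, Ros-Oton and Weidner \cite{BRW25} for weighted
nonlocal energies.

The only earlier proof of \eqref{green}--\eqref{exact} known to us is the one in
\cite{G18,G20}. There \eqref{green} is first established on $\rnp$ by means of
order-reducing operators and the Boutet de Monvel calculus, and is then carried
over to $\Omega$ by localization. After that, the symbol of $B$ is computed in
normal coordinates and compared with a term coming from the Jacobian.

We prove \eqref{green} and \eqref{exact} together, directly on $\Omega$. The idea
is to smooth out the singular factor $d^{a-1}$ in $u$ with a one-sided mollifier
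in the variable $d$. This gives smooth functions $u_t$, whose support is pushed
into $\Omega$ for $t>0$ and out across $\partial\Omega$ for $t<0$. It turns out
that
\[
\lim_{t\to0-}(Pu_t,v)=\int_\Omega Pu\,\bar v\,dx,\qquad
\lim_{t\to0+}(Pu_t,v)=\int_\Omega u\,\ol{P^*v}\,dx .
\]
So the left-hand side of \eqref{green} is a jump, and it equals the coefficient
of $1/(i\tau)$ in the expansion of a scalar function of the frequency $\tau$
dual to $d$.

The calculation gives $B$ for every even $P$, as a \emph{differential} operator
(Theorem \ref{general}), and \eqref{exact} follows by insertion of the symbol
(Theorem \ref{main}). We also find $B$ on curved boundaries for the powers $L^a$
of any strongly elliptic second-order operator. On $\rnp$ this corrects the
expression in \cite[Th.~4.2]{G20}, according to which $B$ could be nonlocal;
\eqref{exact} is not affected (Remark \ref{correction}).

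Several ingredients have predecessors. Ros-Oton and Serra \cite{RS14} push the
support into a star-shaped domain by a dilation, and obtain their boundary term
from a one-sided derivative in the dilation parameter. A jump of an inverse
Fourier transform occurs in \cite{G18}, where it describes the symbol of $B$
once Green's formula has been proved. The profile $z^{a-1}e^{-z}$ used below
appears there with $e^{-\ang{\xi'}z}$ in place of $e^{-z}$. The removal of terms
holomorphic in a halfplane, in Lemma \ref{limits}, is the usual mechanism behind
the transmission property, cf.\ H\"ormander \cite[Sect.~18.2]{H85}.

\medskip
\noindent\emph{Plan of the paper:} Section 2 fixes the notation and the meaning
of the terms in \eqref{green}. Section 3 puts two classical asymptotic
expansions in the form we need. Green's formula is proved in Section 4, and it
is specialized to fractional powers in Section 5.

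\section{Notation and preliminaries}\label{sec2}

Throughout, $a>0$, and $\Omega$ is a smooth bounded open subset of $\rn$ or the
halfspace $\rnp=\{x_n>0\}$. Let $U$ be a tubular neighborhood of
$\partial\Omega$. We let $d$ be a real smooth function on $\rn$ that is positive
on $\Omega$ and equals the signed distance to $\partial\Omega$ on $U$; for
$\rnp$, $d=x_n$. On $U$ we set $\nu=\nabla d$ and $\partial_\nu=\nu\cdot\nabla$;
here $|\nu|=1$. The scalar products in $L_2(\rn)$ and
$L_2(\partial\Omega,d\sigma)$ are written $(\cdot,\cdot)$ and
$(\cdot,\cdot)_{\partial\Omega}$, whereas the dot product of complex vectors is
bilinear. Moreover, $D=-i\partial$ and
$\F f(\xi)=\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Complex powers are taken
with the principal branch.

$P=p(x,D)$ denotes a classical $\psi$do with symbol
$p\in S^{2a}_{1,0}(\rn\times\rn)$, $p\sim\sum_{j\ge0}p_j$, where $p_j$ is
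positively homogeneous of degree $2a-j$ in $\xi\ne0$. It need not be elliptic,
but is assumed to be \emph{even}:
\begin{equation}\label{even}
p_j(x,-\xi)=(-1)^jp_j(x,\xi),\quad j\ge0.
\end{equation}
Then $P^*$, with symbol $\sim\sum\partial_\xi^\alpha D_x^\alpha\bar p/\alpha!$,
is even too. For bounded $\Omega$ one may add to $P$ any operator with
$C^\infty$ kernel, since such an operator contributes $0$ to the left-hand side
of \eqref{green}. In particular, the singularity of $|\xi|^{2a}$ at $\xi=0$ plays
no role.

Write $r^+$ for restriction to $\Omega$ and $e^+$ for extension by zero. Let
$\ol H^s(\Omega)=r^+H^s(\rn)$, and let $\dot H^s(\comega)$ consist of the
elements of $H^s(\rn)$ supported in $\comega$; the spaces $\ol H^s(\Omega)$ and
$\dot H^{-s}(\comega)$ are dual. Green's formula is stated on H\"ormander's
transmission spaces $H^{(a-1)(s)}(\comega)$. For $\rnp$ they are
$(\ang{D'}+iD_n)^{1-a}e^+\ol H^{s-a+1}(\rnp)$, and for bounded $\Omega$ they are
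obtained from these by localization. We quote their basic properties from
\cite[Sect.~1, 4, 5]{G15}; see also the summary in \cite[Sect.~2]{G18}. For
$s>a+\frac12$:

\begin{enumerate}
\item[(i)] The compactly supported functions in
$\mathcal E_{a-1}(\comega)=e^+d^{a-1}C^\infty(\comega)$ form a dense subspace of
$H^{(a-1)(s)}(\comega)$.
\item[(ii)] $H^{(a-1)(s)}(\comega)$ is continuously embedded in
$\dot H^{a-\frac12-\varepsilon}(\comega)$ for every $\varepsilon>0$, and is
contained in $\dot H^a(\comega)+e^+d^{a-1}\ol H^1(\Omega)$.
\item[(iii)] $r^+P$ and $r^+P^*$ map $H^{(a-1)(s)}(\comega)$ continuously into
$\ol H^{s-2a}(\Omega)$.
\item[(iv)] The traces $\gamma_j^{a-1}$, $j=0,1$, extend to continuous maps from
$H^{(a-1)(s)}(\comega)$ to $H^{s-a-j+\frac12}(\partial\Omega)$.
\end{enumerate}

These facts serve only to give the formula a meaning on the transmission spaces
and to extend it from $\mathcal E_{a-1}(\comega)$ by continuity. With
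$\theta=\frac12-a+\varepsilon$ for a small $\varepsilon>0$, (ii) and (iii) show
that
\begin{equation}\label{G}
G(u,v)=\ang{r^+Pu,v}_{\ol H^\theta,\dot H^{-\theta}}
-\ang{u,r^+P^*v}_{\dot H^{-\theta},\ol H^\theta}
\end{equation}
is a continuous sesquilinear form on $H^{(a-1)(s)}(\comega)$. If also $s\ge2a$,
then
\begin{equation}\label{Gint}
G(u,v)=\int_\Omega Pu\,\bar v\,dx-\int_\Omega u\,\ol{P^*v}\,dx,
\end{equation}
with absolutely convergent integrals. For $a>\frac12$ this holds because all four
factors are in $L_2(\Omega)$. For $a\le\frac12$ we have $0<\theta<\frac12$.
Recall that when $0\le t<\frac12$, $C_0^\infty(\Omega)$ is dense in
$\ol H^t(\Omega)$ and Hardy's inequality
$\|d^{-t}f\|_{L_2}\le C\|f\|_{\ol H^t}$ holds \cite[Ch.~1, Sect.~11]{LM72}.
Writing $v=v_1+e^+d^{a-1}v_2$ as in (ii), we get
\[
\int_\Omega|f\bar v|\,dx\le\|f\|_{L_2}\|v_1\|_{L_2}
+\|d^{-\theta}f\|_{L_2}\|d^{\varepsilon-\frac12}v_2\|_{L_2}
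\le C_v\|f\|_{\ol H^\theta}.
\]
Hence the identity $\ang{f,v}=\int_\Omega f\bar v\,dx$ extends from
$f\in C_0^\infty(\Omega)$ to $f=r^+Pu$. The second term in \eqref{G} is treated
in the same way.

\section{Two expansions in the normal frequency}\label{sec3}

In this section $\tau$ is a real parameter of either sign, with $|\tau|\ge1$ in
all estimates. An estimate \emph{in $C^\infty(U)$} is one that holds for each
$x$-derivative, uniformly on compact subsets of $U$.

For $\varphi\in C_0^\infty(U)$, set
\begin{equation}\label{q}
q(x,\tau)=e^{-i\tau d(x)}P(e^{i\tau d}\varphi)(x),\quad x\in U,\ \tau\in\R.
\end{equation}
Since $\nabla d\ne0$ on $U$, the textbook formula for the action of a $\psi$do on
an oscillating function applies, with the phases $\pm d$ (Shubin
\cite[Th.~18.1]{S01}, Taylor \cite[Ch.~VIII, \S7]{T81}). It says that for every
$N$,
\begin{equation}\label{textbook}
q(x,\tau)=\sum_{|\alpha|<N}\frac1{\alpha!}(\partial_\xi^\alpha p)(x,\tau\nu(x))\,
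D_y^\alpha\bigl(\varphi(y)e^{i\tau\varrho(x,y)}\bigr)\big|_{y=x}
+O(|\tau|^{2a-N/2})
\end{equation}
in $C^\infty(U)$, where $\varrho(x,y)=d(y)-d(x)-(y-x)\cdot\nu(x)$. To describe
the first two terms we introduce the following functions on $U$, all symbols
being evaluated at $(x,\nu(x))$:
\begin{equation}\label{coeff}
s_0=p_0,\qquad X=\nabla_\xi p_0,\qquad
\beta=ip_1+\tfrac12\sum_{j,k}\partial_{\xi_j}\partial_{\xi_k}p_0\;
\partial_j\partial_kd.
\end{equation}

\begin{lem}\label{osc}
There are $q_j\in C^\infty(U)$, the same for both signs of $\tau$, such that for
every $N$,
\begin{equation}\label{qexp}
q(x,\tau)=|\tau|^{2a}\Bigl(\sum_{j<N}(i\tau)^{-j}q_j(x)+O(|\tau|^{-N})\Bigr)
\quad\text{in }C^\infty(U).
\end{equation}
Here $q_0=s_0\varphi$ and $q_1=X\cdot\nabla\varphi+\beta\varphi$.
\end{lem}

\begin{proof}
Insert $p\sim\sum p_j$ in \eqref{textbook}. By homogeneity and \eqref{even},
\[
(\partial_\xi^\alpha p_j)(x,\tau\nu)
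=|\tau|^{2a}\tau^{-j-|\alpha|}(\partial_\xi^\alpha p_j)(x,\nu)
\quad\text{for all real }\tau\ne0.
\]
Since $\varrho$ vanishes to second order at $y=x$, the factor
$D_y^\alpha(\varphi e^{i\tau\varrho})|_{y=x}$ is a polynomial in $\tau$ of degree
$\le|\alpha|/2$. This gives \eqref{qexp} with $q_0=s_0\varphi$. The power
$|\tau|^{2a}\tau^{-1}$ arises in three ways: from $j=1$, $\alpha=0$; from $j=0$,
$|\alpha|=1$; and from $j=0$, $|\alpha|=2$, where the polynomial is
$-i\tau\varphi\,\partial^\alpha d-\partial^\alpha\varphi$. The sum of these
contributions is the stated $q_1$.
\end{proof}

The boundary behavior will be carried by the integrable profile
\begin{equation}\label{kappa}
\kappa(z)=1_{\R_+}(z)\,\frac{z^{a-1}e^{-z}}{\Gamma(a)},\qquad
\hat\kappa(\tau)=(1+i\tau)^{-a}.
\end{equation}
The second expansion is the classical one for a Fourier integral with an endpoint
singularity (cf.\ Erd\'elyi \cite[Sect.~2.8]{E56}).

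\begin{lem}\label{endpoint}
Uniformly for $f$ in bounded subsets of $C_0^\infty(U)$,
\[
\int e^{i\tau d}\kappa(d)f\,dx=(1-i\tau)^{-a}\Bigl(\int_{\partial\Omega}f\,d\sigma
-\frac a{i\tau}\int_{\partial\Omega}\dv(f\nu)\,d\sigma+O(\tau^{-2})\Bigr).
\]
\end{lem}

\begin{proof}
Since $|\nabla d|=1$ on $U$, the left-hand side equals
$\int e^{i\tau z}\kappa(z)F(z)\,dz$, where
$F(z)=\int_{U\cap\{d=z\}}f\,d\sigma$ is in $C_0^\infty(\R)$. By the divergence
theorem, $F'(0)=\int_{\partial\Omega}\dv(f\nu)\,d\sigma$. Take an integer
$N\ge a+2$ and write $F=\sum_{j<N}F^{(j)}(0)z^j/j!+F_N$. As $F_N$ vanishes to
order $N$ at $0$, the function $\kappa F_N$ has $N$ derivatives in $L_1(\R)$,
with norms $\le C\sup|F^{(N)}|$. So it contributes $O(|\tau|^{-N})$. For the
Taylor polynomial, use
\[
\int e^{i\tau z}\kappa(z)z^j\,dz=\frac{\Gamma(a+j)}{\Gamma(a)}(1-i\tau)^{-a-j},
\qquad \frac1{1-i\tau}=-\frac1{i\tau}+O(\tau^{-2}).\qedhere
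\]
\end{proof}

\section{The boundary term as a jump}\label{sec4}

Consider functions of the form
\begin{equation}\label{uv}
u=\varphi\,\kappa(d),\quad v=\psi\,\kappa(d),\qquad
\varphi,\psi\in C_0^\infty(U).
\end{equation}
Fix $\eta\in C_0^\infty(\,]0,1[\,)$ with $\int\eta=1$, and define for real
$t\ne0$:
\[
\kappa_t(z)=\int\kappa(z-tr)\eta(r)\,dr,\qquad u_t=\varphi\,\kappa_t(d).
\]
Then $u_t\in C_0^\infty(U)$, and $u_t\to u$ in $L_1(\rn)$ as $t\to0$. When $t>0$,
$u_t\in C_0^\infty(\Omega)$. Since
$\hat\kappa_t(\tau)=\hat\kappa(\tau)\hat\eta(t\tau)$ decreases rapidly, $P$ can be
applied under the integral sign in
$u_t=\frac1{2\pi}\int e^{i\tau d}\varphi\,\hat\kappa_t(\tau)\,d\tau$. With $q$ as
in \eqref{q}, this gives
\begin{equation}\label{Put}
Pu_t(x)=\frac1{2\pi}\int e^{i\tau d(x)}\,\hat\kappa(\tau)q(x,\tau)\,
\hat\eta(t\tau)\,d\tau,\quad x\in U.
\end{equation}

\begin{lem}\label{limits}
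For $u,v$ as in \eqref{uv},
\[
\lim_{t\to0-}(Pu_t,v)=\int_\Omega Pu\,\bar v\,dx,\qquad
\lim_{t\to0+}(Pu_t,v)=\int_\Omega u\,\ol{P^*v}\,dx.
\]
\end{lem}

\begin{proof}
We have $\hat\kappa(\tau)|\tau|^{2a}=(1-i\tau)^a(1+\tau^{-2})^{-a}$, and for large
$|\tau|$, $1/\tau$ is a convergent power series in $(1-i\tau)^{-1}$ without
constant term. So \eqref{qexp} with $N\ge a+2$ can be rearranged as
\[
\hat\kappa(\tau)q(x,\tau)=\sum_{j<N}f_j(x)(1-i\tau)^{a-j}+R(x,\tau),
\]
where $f_j\in C^\infty(U)$, and $|R(x,\tau)|\le C_K(1+\tau^2)^{-1}$ for
$\tau\in\R$ and $x$ in any compact $K\subset U$.

Let $t<0$ and $x\in K\cap\Omega$. The functions
$e^{i\tau d(x)}(1-i\tau)^{a-j}\hat\eta(t\tau)$ are then holomorphic and rapidly
decreasing in the halfplane $\operatorname{Im}\tau\ge0$, so their integrals over
$\R$ vanish. Thus \eqref{Put} reduces to
\[
Pu_t(x)=\frac1{2\pi}\int e^{i\tau d(x)}R(x,\tau)\,\hat\eta(t\tau)\,d\tau.
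\]
As $t\to0-$, this converges uniformly on $K\cap\Omega$ to a bounded function. The
limit is $Pu$, since $Pu_t\to Pu$ in $\mathcal D'(\rn)$. As $v\in L_1$, the first
assertion follows with $K=\supp\psi$.

The same argument shows that $P^*v$ is bounded on $\Omega\cap\supp\varphi$. For
$t>0$ we have $u_t\in C_0^\infty(\Omega)$, so
$(Pu_t,v)=\int_\Omega u_t\,\ol{P^*v}\,dx$. The second assertion follows since
$u_t\to u$ in $L_1$.
\end{proof}

We can now prove Green's formula with all coefficients explicit.

\begin{thm}\label{general}
Let $P$ be an even classical $\psi$do of order $2a>0$, and let $\Omega$ be smooth
and bounded, or equal to $\rnp$. With $s_0,X,\beta$ as in \eqref{coeff},
\begin{equation}\label{B}
B=(X-2as_0\nu)\cdot\nabla+\beta-a\dv(s_0\nu)
\end{equation}
is a differential operator of order $\le1$ acting along $\partial\Omega$. For all
$u,v\in H^{(a-1)(s)}(\comega)$, $s>a+\frac12$, the form \eqref{G} satisfies
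\begin{equation}\label{Gformula}
G(u,v)=(s_0\gamma_1^{a-1}u+B\gamma_0^{a-1}u,\gamma_0^{a-1}v)_{\partial\Omega}
-(s_0\gamma_0^{a-1}u,\gamma_1^{a-1}v)_{\partial\Omega}.
\end{equation}
If also $s\ge2a$, the left-hand side equals
$\int_\Omega(Pu\,\bar v-u\,\ol{P^*v})\,dx$.
\end{thm}

\begin{proof}
Euler's identity gives $X\cdot\nu=2as_0$, so $X-2as_0\nu$ is tangential. By
(ii)--(iv), both sides of \eqref{Gformula} are continuous on
$H^{(a-1)(s)}(\comega)$. By (i) we may therefore take
$u,v\in\mathcal E_{a-1}(\comega)$ with compact support, and then \eqref{Gint}
applies. Both sides vanish if $u$ or $v$ is in $C_0^\infty(\Omega)$. After
subtracting such functions we may assume that $u,v$ have the form \eqref{uv}.

By \eqref{Put} and Fubini's theorem,
\begin{equation}\label{pair}
(Pu_t,v)=\frac1{2\pi}\int m(\tau)\hat\eta(t\tau)\,d\tau,\qquad
m(\tau)=\hat\kappa(\tau)\int e^{i\tau d}\kappa(d)\,q(x,\tau)\bar\psi\,dx.
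\end{equation}
The function $m$ is continuous. By Lemma \ref{osc}, the functions
\[
f=|\tau|^{-2a}q\bar\psi=s_0\varphi\bar\psi+(i\tau)^{-1}q_1\bar\psi+O(\tau^{-2}),
\quad|\tau|\ge1,
\]
form a bounded set in $C_0^\infty(U)$, so Lemma \ref{endpoint} applies to them.
Since
\[
(1+i\tau)^{-a}(1-i\tau)^{-a}|\tau|^{2a}=1+O(\tau^{-2}),
\]
we find that $m(\tau)=m_0+m_1/(i\tau)+O(\tau^{-2})$, where $m_0$ is a constant
and
\begin{equation}\label{m1}
m_1=\int_{\partial\Omega}\bigl(q_1\bar\psi-a\dv(s_0\varphi\bar\psi\,\nu)\bigr)\,
d\sigma.
\end{equation}
Hence $m-m_0-m_1(1+i\tau)^{-1}$ is integrable on $\R$, and
\[
h\equiv\F^{-1}m=m_0\,\delta+m_1\,1_{\R_+}(z)e^{-z}+\text{a continuous function}.
\]
Now \eqref{pair} reads $(Pu_t,v)=\int h(-tr)\eta(r)\,dr$, where the term with
$\delta$ drops out because $0\notin\supp\eta$. So Lemma \ref{limits} gives
\[
G(u,v)=h(0+)-h(0-)=m_1.
\]

It remains to express $m_1$ by the traces. With
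$q_1=X\cdot\nabla\varphi+\beta\varphi$, the product rule turns the integrand in
\eqref{m1} into
\[
as_0(\partial_\nu\varphi\,\bar\psi-\varphi\,\partial_\nu\bar\psi)
+(B\varphi)\bar\psi.
\]
By \eqref{traces} and \eqref{kappa}, $\gamma_0^{a-1}u=\varphi$ and
$\gamma_1^{a-1}u=a(\partial_\nu\varphi-\varphi)$ on $\partial\Omega$, and likewise
for $v$. Therefore
\[
a(\partial_\nu\varphi\,\bar\psi-\varphi\,\partial_\nu\bar\psi)
=\gamma_1^{a-1}u\;\ol{\gamma_0^{a-1}v}-\gamma_0^{a-1}u\;\ol{\gamma_1^{a-1}v},
\]
and \eqref{Gformula} follows. The last assertion is \eqref{Gint}.
\end{proof}

\section{The fractional Laplacian and other fractional powers}\label{sec5}

Let $L=-\sum_{j,k}a_{jk}\partial_j\partial_k+\pmb b\cdot\nabla+b_0$ be strongly
elliptic, with smooth complex coefficients that are bounded together with their
derivatives. Its symbol is $\ell_0+\ell_1+\ell_2$, where
$\ell_0=\sum a_{jk}\xi_j\xi_k$, $\ell_1=i\pmb b\cdot\xi$ and $\ell_2=b_0$. As in
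\cite{G20}, $L^a$ is the power constructed by Seeley \cite{S67}; changes by
smoothing operators are immaterial. It is a classical $\psi$do of order $2a$ with
\[
p_j=\frac i{2\pi}\oint\lambda^a\,\tilde\ell_j\,d\lambda.
\]
The integral is taken over a small positively oriented circle around
$\ell_0(x,\xi)$, and the $\tilde\ell_j$ are the terms of the resolvent symbol:
\[
\tilde\ell_0=(\ell_0-\lambda)^{-1},\qquad
\tilde\ell_j=-\tilde\ell_0\sum_{|\alpha|+k+l=j,\ l<j}\frac1{\alpha!}\,
\partial_\xi^\alpha\ell_k\,D_x^\alpha\tilde\ell_l\quad(j\ge1).
\]
By induction $\tilde\ell_j$ has parity $(-1)^j$ in $\xi$, so $L^a$ is even. Since
$\tilde\ell_1=-\ell_1\tilde\ell_0^{\,2}
-i\nabla_\xi\ell_0\cdot\nabla_x\ell_0\,\tilde\ell_0^{\,3}$, Cauchy's formula gives
the known expressions
\begin{equation}\label{p01}
p_0=\ell_0^a,\qquad
p_1=a\ell_0^{a-1}\ell_1
-i\tbinom a2\ell_0^{a-2}\,\nabla_\xi\ell_0\cdot\nabla_x\ell_0.
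\end{equation}

Inserting them in Theorem \ref{general}, we obtain \cite[Th.~5.1]{G20}:

\begin{thm}\label{main}
Let $P=(-\Delta+\pmb c\cdot\nabla+c_0)^a$, $a>0$, let $\Omega\subset\rn$ be smooth
and bounded, and set $c_\nu=\pmb c\cdot\nu$. If $u,v\in H^{(a-1)(s)}(\comega)$ with
$s>a+\frac12$ and $s\ge2a$, then
\begin{multline}\label{final}
\int_\Omega(Pu\,\bar v-u\,\ol{P^*v})\,dx\\
=(\gamma_1^{a-1}u-ac_\nu\gamma_0^{a-1}u,\gamma_0^{a-1}v)_{\partial\Omega}
-(\gamma_0^{a-1}u,\gamma_1^{a-1}v)_{\partial\Omega}.
\end{multline}
The formula holds for all $s>a+\frac12$ when the left-hand side is read as the
difference of dualities \eqref{G}. For $P=(-\Delta)^a$ it holds with $c_\nu=0$.
\end{thm}

\begin{proof}
By \eqref{p01}, $p_0=|\xi|^{2a}$ and $p_1=ia|\xi|^{2a-2}\pmb c\cdot\xi$. At
$\xi=\nu$,
\[
\partial_{\xi_j}\partial_{\xi_k}p_0=2a\delta_{jk}+4a(a-1)\nu_j\nu_k.
\]
Moreover, $\sum_k\nu_k\partial_j\partial_kd=\frac12\partial_j|\nu|^2=0$. Thus
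\eqref{coeff} becomes
\[
s_0=1,\qquad X=2a\nu,\qquad\beta=-ac_\nu+a\dv\nu,
\]
and \eqref{B} gives $B=-ac_\nu$.
\end{proof}

For general $L$, let $A$ be the matrix with entries $\frac12(a_{jk}+a_{kj})$, let
$d''$ be the Hessian matrix of $d$, and set $w=\nu\cdot A\nu$ and $Y=A\nu-w\nu$ on
$U$.

\begin{cor}\label{powers}
For $P=L^a$, Theorem \ref{general} holds with $s_0=w^a$ and
\begin{equation}\label{BL}
B=aw^{a-1}\Bigl(2Y\cdot\nabla+(a-1)\frac{Y\cdot\nabla w}{w}-\partial_\nu w
-\pmb b\cdot\nu+\tr(Ad'')-w\Delta d\Bigr).
\end{equation}
In particular, when $\Omega=\rnp$,
\begin{equation}\label{Bflat}
\begin{split}
B={}&a\,a_{nn}^{a-1}\Bigl(\sum_{j<n}(a_{jn}+a_{nj})\partial_j-b_n
-(\partial_na_{nn})\Bigr)\\
&+\tbinom a2a_{nn}^{a-2}\sum_{j<n}(a_{jn}+a_{nj})(\partial_ja_{nn}).
\end{split}
\end{equation}
\end{cor}

\begin{proof}
From \eqref{coeff} and \eqref{p01} we get $s_0=w^a$, $X=2aw^{a-1}A\nu$ and
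\[
\beta=aw^{a-1}\bigl(\tr(Ad'')-\pmb b\cdot\nu\bigr)
+a(a-1)w^{a-2}A\nu\cdot\bigl((\nabla_x\ell_0)(x,\nu)+2d''A\nu\bigr).
\]
The last parenthesis equals $\nabla w$, by the chain rule. Now \eqref{BL} follows
from \eqref{B}, since $A\nu=Y+w\nu$ and
$\dv(s_0\nu)=w^{a-1}(a\partial_\nu w+w\Delta d)$. For $\rnp$ we have $d''=0$,
$w=a_{nn}$, $Y_n=0$, and $2Y_j=a_{jn}+a_{nj}$ for $j<n$.
\end{proof}

\begin{rem}\label{correction}
Green's formula determines $B$ uniquely, since the Dirichlet traces can be any
test functions on $\partial\Omega$. Formula \eqref{Bflat} agrees with the symbol
given in \cite[Th.~4.2]{G20} when $a_{nn}\equiv1$ and $a_{jn}=a_{nj}=0$ for $j<n$,
which is the only case used there to prove \eqref{final}. In general the two
differ. Most notably, the symbol in \cite{G20} contains the nonlocal term
\[
-a^2a_{nn}^{a-1}\sum_{j<n}i\xi_j\ang{\xi'}^{-1}\partial_ja_{nn}.
\]

Two checks, both independent of our proof, show that this term cannot be present.
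First, it does not vanish for $a=1$, where $P=L$ and ordinary integration by parts
gives exactly \eqref{Bflat}. Second, the kernel of any $\psi$do is smooth off the
diagonal. By Fubini's theorem, $G(u,v)=0$ whenever
$u,v\in\mathcal E_{a-1}(\comega)$ have disjoint compact supports, and this forces
$B$ to be local.
\end{rem}

\end{document}
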